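\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\newcommand{\dt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Uad}{\mathcal U_{ad}}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\hb}{\widehat\beta}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Separation and optimal control for a Cahn--Hilliard--Oono system with logarithmic potential:\\ rough controls and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cahn--Hilliard--Oono system with logarithmic potential in dimension $d\le3$, controlled through a mass source. Optimality conditions for this problem were known only for $d\le2$ and for controls with a square integrable time derivative. We remove both restrictions. First, we show that the chemical potential is bounded in $H^1(\Omega)$, uniformly in time, for controls that are merely bounded with values in $L^2(\Omega)$. For $d\le2$ this gives strict separation from the pure phases, differentiability of the state, and the usual optimality system. For $d=3$ we derive first-order necessary conditions for the tracking of the phase variable with no separation hypothesis. If the control is absolutely continuous in time, we also prove that the pure phases can be attained only at a set of times of zero $\frac14$-dimensional Hausdorff measure, and only in a fixed subset of $\ov\Omega$ of zero capacity. This set is removable for the adjoint equation. Strict separation for $d=3$ remains open.
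\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $1\le d\le3$, and $Q:=\Omega\times(0,T)$. We consider the system
\begin{align}
&\dt\phi+\phi-\Delta\mu=u,\qquad \mu=-\Delta\phi+f'(\phi)\quad\text{in }Q,\label{sys}\\
&\partial_\nu\phi=\partial_\nu\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad \phi(0)=\phi_0\quad\text{in }\Omega,\label{bc}
\end{align}
for an order parameter $\phi$ and a chemical potential $\mu$. For constant $u$ this is the Cahn--Hilliard--Oono model of pattern formation \cite{OP,GGM}. Here $u$ is a control, such as the supply of a drug in a tumor model. The potential is the logarithmic one:
\begin{equation}\label{pot}
f(r)=\hb(r)-\frac\theta2r^2,\qquad \hb(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r),\qquad\theta\ge0 .
\end{equation}
The control problem is to minimize, over a convex set $\Uad$, the functional
\begin{equation}\label{cost}
\J(u)=\frac{\alpha_1}2\int_Q|\phi-\phi_Q|^2+\frac{\alpha_2}2\int_\Omega|\phi(T)-\phi_\Omega|^2+\frac{\alpha_3}2\int_Q|\mu-\mu_Q|^2+\frac{\alpha_4}2\int_Q|u|^2 .
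\end{equation}

This problem was introduced by Colli, Gilardi, Rocca and Sprekels \cite{CGRS}. Their optimality conditions \cite[Thm.~2.10]{CGRS} assume \emph{strict separation}: the states stay at a positive distance from $\pm1$. For the potential \eqref{pot}, they verify this assumption when $d\le2$ and the controls are bounded in $L^\infty(Q)\cap H^1(0,T;L^2(\Omega))$. The bound on $\dt u$ thus becomes part of the definition of $\Uad$, which rules out plain box constraints and the associated projection formula.

Later work keeps these restrictions or changes the model. The logarithmic potential is treated for $d=2$ in \cite{CGSS} and in \cite{ACGW}, where the mass source has a time derivative. Box constraints are allowed for $d=3$ in \cite{CS}, but the potential is regular and the control acts through an ordinary differential equation. In \cite{CST,GRS} the logarithmic potential is admitted thanks to a viscosity term.

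The common obstacle is separation. It is known in two dimensions \cite{MZ,GGM,GGG}. For the three-dimensional Cahn--Hilliard equation it is known at almost every time \cite{MZ}, for large times \cite{AW}, and for potentials with stronger, algebraic singularities \cite{MZ,LP}. It also holds for nonlocal \cite{Po} and relaxed \cite{CGGGR} variants. To our knowledge it is open for \eqref{pot} when $d=3$.

We prove the following results.
\begin{itemize}
\item[(a)] For $d\le3$ and $u\in L^\infty(0,T;L^2(\Omega))$, one has $\mu\in L^\infty(0,T;H^1(\Omega))$, under a condition on the mean value of $u$ that is also necessary (Theorem~\ref{Treg}).
\item[(b)] For $d\le2$, strict separation holds for all these controls. The optimality conditions of \cite{CGRS} then hold with no constraint on $\dt u$ and with targets in $L^2$ (Theorems~\ref{Tsep} and~\ref{Topt2}).
\item[(c)] For $d=3$ and the controls used in \cite{CGRS}, the \emph{contact set} $\{|\phi|=1\}$ has an $\mathcal H^{1/4}$-null projection on the time axis and a projection of zero capacity on $\ov\Omega$ (Theorem~\ref{Tcontact}). This also applies to the classical Cahn--Hilliard equation.
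\item[(d)] For $d=3$ and $\alpha_3=0$, every locally optimal control satisfies first-order necessary conditions, with no separation hypothesis (Theorem~\ref{Topt3}).
\end{itemize}
We do not prove that the contact set is empty when $d=3$. If it is nonempty, we do not claim that the adjoint state is unique or that the state is differentiable with respect to the control, and we do not treat $\alpha_3>0$.

The usual proof of the bound in (a) differentiates the system in time. We use instead an inequality that compares $\mu(s)$ with its later values and follows from convexity alone. It is in the spirit of Brezis's smoothing estimates \cite{Br} and of Savar\'e's fractional time regularity for evolution inequalities \cite{Sa}. By itself it loses a constant at every dyadic time scale. For the logarithmic potential, we show that the losses are summable. The statement on times in (c) is an analogue of Scheffer's theorem for the Navier--Stokes equations \cite{Sch}. Dimension bounds for the contact set at a fixed time were obtained for a Landau--de Gennes flow in \cite{LX}. For (d) we pass to the limit in the adjoint of the equation for difference quotients, a device also used in \cite{KC} for a different system, and then apply a minimax theorem.

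Section~\ref{S2} contains the precise statements. Well-posedness is checked in Section~\ref{S3}, regularity is proved in Section~\ref{S4}, and the contact set is studied in Section~\ref{S5}. Section~\ref{S6} deals with the control problem.

\section{Statement of the problem and results}\label{S2}

The set $\Omega$ is bounded, connected and smooth. We write
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \partial_\nu v=0\},
\]
and identify $H$ with a subspace of $V^*$ and of $W^*$. The inner product and norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$. The norms of $L^p(\Omega)$ and $V^*$ are $\|\cdot\|_p$ and $\|\cdot\|_*$, and $\ov v$ is the mean value of $v$ over $\Omega$. We put $\beta:=\hb'$, so that $\beta(r)=\ln\frac{1+r}{1-r}$ and $\beta'(r)=2/(1-r^2)$. For $|r|<1$,
\begin{equation}\label{elem}
(1-r^2)|\beta(r)|\le c,\qquad \beta'(r)\le2e^{|\beta(r)|},\qquad r\beta(r)+\ln(1-r^2)=\hb(r)\ge0 .
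\end{equation}
We always assume that
\begin{equation}\label{hp0}
\phi_0\in W,\qquad|\phi_0|<1\ \text{a.e. in }\Omega,\qquad-\Delta\phi_0+f'(\phi_0)\in V .
\end{equation}
For instance, one can take $\phi_0\in W\cap H^3(\Omega)$ with $\|\phi_0\|_\infty<1$.

A \emph{solution} to \eqref{sys}--\eqref{bc} is a pair with
\[
\phi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad\mu\in L^2(0,T;V),
\]
such that $|\phi|<1$ a.e.\ in $Q$, $\phi(0)=\phi_0$, and, a.e.\ in $(0,T)$,
\begin{align}
&\langle\dt\phi,v\rangle+(\nabla\mu,\nabla v)=(u-\phi,v)\quad\text{for all }v\in V,\label{eq1}\\
&\mu=-\Delta\phi+\beta(\phi)-\theta\phi\quad\text{a.e. in }\Omega.\label{eq2}
\end{align}
The choice $v=1$ shows that $\ov\phi(t)$ equals
\[
m_u(t):=e^{-t}\,\ov{\phi_0}+\int_0^te^{s-t}\,\ov u(s)\,ds .
\]
We fix $M>0$ and $m\in[|\ov{\phi_0}|,1)$ and work with the controls in
\begin{equation}\label{defU}
\U:=\{u\in L^\infty(0,T;H):\ \|u\|_{L^\infty(0,T;H)}\le M,\ \ |m_u|\le m\text{ on }[0,T]\}.
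\end{equation}
This set is convex and weakly compact in $L^2(Q)$.

\begin{remark}
A constraint on the mean value of this kind appears in \cite{ACGW}. By Fatou's lemma, $\max|m_u|<1$ is necessary for $\beta(\phi)$ to belong to $L^\infty(0,T;L^1(\Omega))$. The box $\{|u|\le M_0\}$ lies in a set \eqref{defU} exactly when $e^{-T}|\ov{\phi_0}|+(1-e^{-T})M_0<1$. The condition in \cite{CGRS} is $|\ov{\phi_0}|+M_0<1$.
\end{remark}

\begin{proposition}\label{Pwp}
For every $u\in\U$ there is a unique solution. Its norm in the spaces listed above is bounded independently of $u\in\U$. With $E(v):=\frac12\|\nabla v\|^2+\int_\Omega f(v)$, it satisfies
\begin{equation}\label{energy}
E(\phi(t))-E(\phi(s))=\int_s^t\bigl((u-\phi,\mu)-\|\nabla\mu\|^2\bigr)\quad\text{for }0\le s\le t\le T .
\end{equation}
\end{proposition}

\begin{theorem}\label{Treg}
There is a constant $K_1$, depending only on $\Omega,T,\theta,\phi_0,M,m$, such that for every $u\in\U$
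\begin{equation}\label{reg}
\|\phi\|_{W^{1,\infty}(0,T;V^*)\cap L^\infty(0,T;W)}+\|\mu\|_{L^\infty(0,T;V)}+\|\beta(\phi)\|_{L^\infty(0,T;L^6(\Omega))}\le K_1 .
\end{equation}
Moreover, $\phi$ is continuous on $\ov Q$, the function $\mu:[0,T]\to V$ is weakly continuous, and \eqref{eq2} holds for every $t\in[0,T]$. If $u_n\in\U$ and $u_n\rightharpoonup u$ in $L^2(Q)$, then $\phi_n\to\phi$ uniformly on $\ov Q$ and $\mu_n\rightharpoonup\mu$ in $L^2(0,T;V)$.
\end{theorem}

\begin{theorem}\label{Tsep}
If $d\le2$, there is $\delta>0$ such that $|\phi|\le1-\delta$ on $\ov Q$ for every $u\in\U$.
\end{theorem}

\begin{remark}
Controls in $L^2(Q)$ would not suffice. Take $(x_0,t_0)\in Q$ and $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Put $\rho:=(|x-x_0|^8+(t-t_0)^2)^{1/8}$ and $\phi:=\chi e^{-\rho^2}$, and define $\mu$ and $u$ by \eqref{sys}. Then $\nabla\mu=O(\rho^{-1})$ and $u=O(\rho^{-2})$. Hence $u\in L^2(Q)$ for every $d$, although $\phi(x_0,t_0)=1$. For $d=3$ this solution even satisfies \eqref{reg}, so that \eqref{reg} alone does not imply separation.
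\end{remark}

For $d=3$ we estimate the size of the compact set
\[
S:=\{(x,t)\in\ov Q:\ |\phi(x,t)|=1\}.
\]
Let $S(t)\subset\ov\Omega$ be its section at time $t$, and let $S_\Omega\subset\ov\Omega$ and $S_T\subset[0,T]$ be its projections. A compact set $F\subset\ov\Omega$ has \emph{zero capacity} if there are $\zeta_n\in V\cap C(\ov\Omega)$ with $0\le\zeta_n\le1$, $\zeta_n=1$ near $F$, and $\|\zeta_n\|_V\to0$. Such a set has Hausdorff dimension at most $1$ \cite[Sect.~4.7]{EG}.

\begin{theorem}\label{Tcontact}
Let $d=3$ and $u\in\U$. Then $S(t)$ has zero capacity for every $t\in[0,T]$. If in addition $u\in W^{1,1}(0,T;V^*)$, then
\[
\mathcal H^{1/4}(S_T)=0\qquad\text{and}\qquad S_\Omega\text{ has zero capacity}.
\]
\end{theorem}

A solution of the classical Cahn--Hilliard equation solves \eqref{sys} with $u=\phi$, which belongs to $L^\infty(Q)\cap H^1(0,T;V^*)$. So both parts of the theorem apply to it.

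We turn to the control problem. We assume that $\alpha_1,\dots,\alpha_4\ge0$ and
\[
\phi_Q,\mu_Q\in L^2(Q),\quad\phi_\Omega\in H,\quad\Uad\subset\U\text{ is nonempty, convex and closed in }L^2(Q).
\]
By Theorem~\ref{Treg}, $\J$ is weakly lower semicontinuous on the weakly compact set $\Uad$. Hence a minimizer exists. We call $u^*\in\Uad$ \emph{locally optimal} if, for every $u\in\Uad$, we have $\J(u^*)\le\J(u^*+h(u-u^*))$ for all small $h>0$. Given $u^*$, let $(\phi^*,\mu^*)$ be its state and $S^*$ its contact set, and put
\begin{equation}\label{gammas}
\gamma_1:=\alpha_1(\phi^*-\phi_Q),\qquad\gamma_2:=\alpha_2(\phi^*(T)-\phi_\Omega),\qquad\gamma_3:=\alpha_3(\mu^*-\mu_Q).
\end{equation}
The adjoint system, with homogeneous Neumann conditions, is
\begin{equation}\label{adj}
-\dt p+p-\Delta q+f''(\phi^*)q=\gamma_1,\qquad q=-\Delta p-\gamma_3,\qquad p(T)=\gamma_2 .
\end{equation}
The optimality condition to be proved is
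\begin{equation}\label{VI}
\int_Q(p+\alpha_4u^*)(u-u^*)\ge0\quad\text{for every }u\in\Uad .
\end{equation}

\begin{theorem}\label{Topt2}
Let $u^*\in\U$, and assume that $d\le2$ or, more generally, that $S^*=\emptyset$. Then the map $u\mapsto(\phi,\mu)$, from $\U$ with the norm of $L^2(Q)$ into $(C([0,T];H)\cap L^2(0,T;W))\times L^2(Q)$, is Fr\'echet differentiable at $u^*$ relative to $\U$. System \eqref{adj} has a unique solution, in the sense of \eqref{linadj} below, with $p\in H^1(0,T;W^*)\cap L^2(0,T;W)$. If $u^*\in\Uad$ is locally optimal, then \eqref{VI} holds.
\end{theorem}

If $S^*\ne\emptyset$, the coefficient $f''(\phi^*)$ is unbounded, and we do not know whether it is integrable. The natural test functions are then
\[
\Z:=\{\psi\in H^1(Q):\ \psi(0)=0,\ \ \beta'(\phi^*)^{1/2}\psi\in L^2(Q)\}.
\]
Let $\Z_0$ be the subspace of those that vanish near $S^*$.

\begin{theorem}\label{Topt3}
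Let $d=3$, $\alpha_3=0$ and $\alpha_2\phi_\Omega\in V$, and let $u^*\in\Uad$ be locally optimal. Then there is a pair $(p,q)$ with
\begin{equation}\label{regpq}
p\in L^\infty(0,T;V)\cap L^2(0,T;W),\quad q=-\Delta p\in L^2(0,T;V),\quad\beta'(\phi^*)^{1/2}q\in L^2(Q)
\end{equation}
that satisfies \eqref{VI} and solves \eqref{adj} in the sense that
\begin{equation}\label{weakadj}
\int_Q\bigl(p\,\dt\psi+p\psi+\nabla q\cdot\nabla\psi+f''(\phi^*)q\psi\bigr)=\int_Q\gamma_1\psi+\int_\Omega\gamma_2\psi(T)
\end{equation}
for every $\psi\in\Z_0$. If $u^*\in W^{1,1}(0,T;V^*)$, then \eqref{weakadj} holds for every $\psi\in\Z$.
\end{theorem}

\begin{remark}
The last hypothesis is automatic for the admissible set of \cite{CGRS}, so in that setting no multiplier supported on $S^*$ appears. If instead $\Uad=\{u_{\min}\le u\le u_{\max}\}\subset\U$ and $\alpha_4>0$, then \eqref{VI} gives, in both theorems,
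\[
u^*=\max\{u_{\min},\min\{u_{\max},-p/\alpha_4\}\}\quad\text{a.e. in }Q .
\]
\end{remark}

We close with some tools. Besides the Poincar\'e and Sobolev inequalities, we use
\begin{equation}\label{agmon}
\|v\|^2\le\|v\|_*\|v\|_V,\qquad\|v\|_\infty\le c\|v\|_V^{1/2}\|v\|_W^{1/2}\le c\|v\|^{1/4}\|v\|_W^{3/4}.
\end{equation}
For $0<\lambda\le1$, let $J_\lambda:=(I-\lambda\Delta)^{-1}:H\to W\subset C(\ov\Omega)$ be the Neumann resolvent. It is symmetric, preserves order and constants, and both $J_\lambda$ and $I-J_\lambda$ are contractions in $H$ and in $V$. Expansion in eigenfunctions and \eqref{agmon} give
\begin{align}
&\|v-J_\lambda v\|\le\lambda^{1/2}\|\nabla v\|,\qquad\|\Delta J_\lambda v\|\le\lambda^{-1}\|v\|,\qquad\|\Delta J_\lambda v\|\le\lambda^{-1/2}\|\nabla v\|,\label{J1}\\
&\|J_\lambda v\|_\infty\le c\lambda^{-3/4}\|v\|,\qquad\|J_\lambda v\|_\infty\le c\lambda^{-1/4}\|v\|_V .\label{J2}
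\end{align}
If $d\le2$, the Brezis--Gallouet inequality \cite{BG} improves the last bound to
\begin{equation}\label{J3}
\|J_\lambda v\|_\infty\le c\,(1+\ln(1/\lambda))^{1/2}\|v\|_V .
\end{equation}
Unless stated otherwise, $c$ denotes constants that depend only on $\Omega,T,\theta,\phi_0,M,m$ and may change from line to line. Constants that we refer to later are written $C_1,C_2,\dots$

\section{Existence and uniqueness}\label{S3}

Proposition~\ref{Pwp} is a minor variant of \cite[Thm.~2.3]{CGRS}. We give the estimates, since our assumptions on $u$ are weaker.

\step{Existence} Replace $\hb$ and $\beta$ by their Moreau--Yosida approximations $\hb_\varepsilon$ and $\beta_\varepsilon$, and let $E_\varepsilon$ be the corresponding energy. The nonlinearity is now Lipschitz continuous, so the Faedo--Galerkin method gives a solution $(\phi,\mu)$, and $\ov\phi=m_u$. As in \cite{MZ},
\[
\beta_\varepsilon(r)(r-r_0)\ge\tfrac{1-m}2\,|\beta_\varepsilon(r)|-c\quad\text{for }r\in\R\text{ and }|r_0|\le m,
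\]
which follows by separating the cases $|r|\ge\frac{1+m}2$ and $|r|<\frac{1+m}2$. Testing \eqref{eq2} by $\phi-\ov\phi$ and by $1$, we obtain
\[
|\ov\mu|\le c\,(1+\|\nabla\mu\|\,\|\phi\|+\|\phi\|^2).
\]
Testing it by $\phi$ gives $-(\phi,\mu)\le\theta\|\phi\|^2$. Hence
\[
\frac d{dt}E_\varepsilon(\phi)+\|\nabla\mu\|^2=(u-\phi,\mu)\le\frac12\|\nabla\mu\|^2+c\,(1+\|\phi\|^2).
\]
Since $\hb_\varepsilon(r)\ge(|r|-1)_+^2/(2\varepsilon)$, we have $E_\varepsilon(v)\ge\frac12\|v\|_V^2-c$ for small $\varepsilon$. Gronwall's lemma now bounds $\phi$ in $L^\infty(0,T;V)$ and $\mu$ in $L^2(0,T;V)$. Then \eqref{eq1} bounds $\dt\phi$ in $L^2(0,T;V^*)$, and testing \eqref{eq2} by $\beta_\varepsilon(\phi)$ bounds $\beta_\varepsilon(\phi)$ and $\Delta\phi$ in $L^2(Q)$. The Aubin--Lions lemma and maximal monotonicity allow us to let $\varepsilon\to0$.

\step{Uniqueness} The difference $z$ of two solutions has zero mean value. Test the difference of the equations \eqref{eq1} by $\mathcal Nz$, where $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions with zero mean. By monotonicity,
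\[
\frac12\frac d{dt}\|\nabla\mathcal Nz\|^2+\|\nabla z\|^2\le\theta\|z\|^2\le\|\nabla z\|^2+c\|\nabla\mathcal Nz\|^2 .
\]
Hence $z=0$, and $\mu$ is determined by \eqref{eq2}.

\step{Energy identity} The functional $v\mapsto E(v)+\frac\theta2\|v\|^2$, extended by $+\infty$, is convex and lower semicontinuous on the Hilbert space $V^*$. The function $\mu+\theta\phi\in L^2(0,T;V)$ represents a subgradient along $\phi\in H^1(0,T;V^*)$. By the chain rule \cite[Lemme~3.3]{Br}, $E(\phi)$ is absolutely continuous with derivative $\langle\dt\phi,\mu\rangle$. This gives \eqref{energy}.\qed

\section{Regularity}\label{S4}

In this section we prove Theorem~\ref{Treg}. We write
\[
\xi:=\beta(\phi),\qquad g:=u-\phi,\qquad y(t):=\|\nabla\mu(t)\|^2 .
\]
Then $\|g\|\le c$ and $\|\dt\phi\|_*^2\le c(1+y)$ a.e.\ in $(0,T)$. By Proposition~\ref{Pwp} and \eqref{agmon},
\begin{equation}\label{weakb}
\int_0^Ty\le c,\qquad\|\phi(t)\|_V\le c,\qquad\|\phi(t)-\phi(s)\|\le c|t-s|^{1/4}\quad\text{for all }s,t\in[0,T].
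\end{equation}
We call a time $t$ \emph{good} if $\phi(t)$ has the properties required of $\phi_0$ in \eqref{hp0}. At such a time we define $\mu(t)$ by \eqref{eq2}. Almost every time is good, and so is $t=0$. Testing \eqref{eq2} by truncations of $\xi(t)^5$ shows that, at good times,
\begin{equation}\label{xi6}
\|\xi(t)\|_6\le\|\mu(t)+\theta\phi(t)\|_6\le c\,(1+\|\mu(t)\|_V).
\end{equation}

\subsection{The basic inequality}

\begin{lemma}\label{Lbasic}
If $s$ is good and $t=s+\tau\in(s,T]$, then
\begin{multline}\label{basic}
\int_s^t\bigl(y(\sigma)+\|\nabla(\mu(\sigma)-\mu(s))\|^2\bigr)\,d\sigma+\frac12\|\nabla(\phi(t)-\phi(s))\|^2\\
\le\tau y(s)+2\int_s^t(g(\sigma),\mu(\sigma)-\mu(s))\,d\sigma+c\,\tau\int_s^t(1+y).
\end{multline}
\end{lemma}

\begin{proof}
Let $z:=\phi(t)-\phi(s)$. By the convexity of $\hb$,
\[
E(\phi(t))-E(\phi(s))\ge(\mu(s),z)+\frac12\|\nabla z\|^2-\frac\theta2\|z\|^2 .
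\]
We express the left-hand side by \eqref{energy}, and $(\mu(s),z)$ by integrating \eqref{eq1} with $v=\mu(s)$. This gives
\[
2\int_s^t(\nabla\mu(\sigma),\nabla(\mu(\sigma)-\mu(s)))\,d\sigma+\|\nabla z\|^2\le2\int_s^t(g(\sigma),\mu(\sigma)-\mu(s))\,d\sigma+\theta\|z\|^2 .
\]
Now use the identity $2a\cdot(a-b)=|a|^2-|b|^2+|a-b|^2$, together with $\theta\|z\|^2\le\frac12\|\nabla z\|^2+c\|z\|_*^2$ and $\|z\|_*^2\le c\,\tau\int_s^t(1+y)$.
\end{proof}

The next lemma controls the mean value of $\mu$ and of its increments.

\begin{lemma}\label{Lmean}
There is $\tau_0\in(0,1/e)$, independent of $u\in\U$, such that for good $s,\sigma$ with $|s-\sigma|\le\tau_0$,
\[
\|\mu(s)\|_V^2\le c\,(1+y(s)),\qquad\|\mu(\sigma)-\mu(s)\|_V\le c\,\bigl(1+\|\nabla(\mu(\sigma)-\mu(s))\|\bigr).
\]
\end{lemma}

\begin{proof}
The functions $v\in V$ with $|v|\le1$, $|\ov v|\le m$ and $\|v\|_V\le c$ form a compact subset of $H$. None of them satisfies $|v|=1$ a.e., since such a function would be the constant $1$ or $-1$. Hence $\int_\Omega(1-\phi(s)^2)^2\ge2c_0$ for some $c_0>0$ independent of $s$ and $u$. By \eqref{weakb}, the function
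\[
\omega:=(1-\phi(s)^2)(1-\phi(\sigma)^2)
\]
satisfies $\|\omega\|_V\le c$, and also $\int_\Omega\omega\ge c_0$ if $\tau_0$ is small. Testing \eqref{eq2} by $\omega$ and using the first bound in \eqref{elem}, we find that $|(\mu(s),\omega)|+|(\mu(\sigma),\omega)|\le c$. Both claims follow, because $c_0|\ov v|\le|(v,\omega)|+c\|\nabla v\|$ for every $v\in V$.
\end{proof}

\begin{lemma}\label{Lgain}
Let $s$ be good, $0<\tau\le\tau_0$, and $\ell:=\ln(1/\tau)$. Then, for a.a.\ $\sigma\in(s,s+\tau)\cap(0,T)$,
\[
R:=2(g(\sigma),\mu(\sigma)-\mu(s))-\|\nabla(\mu(\sigma)-\mu(s))\|^2\le c\,\ell^{-4/3}\,(1+y(s)+y(\sigma)).
\]
\end{lemma}

\begin{proof}
Write $g$ for $g(\sigma)$ and $[v]$ for $v(\sigma)-v(s)$. Lemma~\ref{Lmean} and Young's inequality give a first bound, $R\le c$.

For a second bound, let $\lambda\in(0,1]$. By \eqref{J1} and \eqref{eq2},
\begin{align*}
2(g,[\mu]-J_\lambda[\mu])&\le\|\nabla[\mu]\|^2+c\lambda,\\
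(g,J_\lambda[\mu])&=(-\Delta J_\lambda g-\theta J_\lambda g,[\phi])+(J_\lambda g,[\xi])\le c\lambda^{-1}\tau^{1/4}+c\|[\xi]\| .
\end{align*}
Let $X:=\max\{|\xi(s)|,|\xi(\sigma)|\}$ and $K>0$. Where $X\le K$, we have $|[\xi]|\le2e^K|[\phi]|$ by \eqref{elem}. Elsewhere $|[\xi]|\le2X\le2X^3/K^2$. Thus, by \eqref{xi6} and Lemma~\ref{Lmean},
\[
\|[\xi]\|\le c\,e^K\tau^{1/4}+c\,K^{-2}(1+y(s)+y(\sigma))^{3/2}.
\]
Choose $\lambda=\tau^{1/8}$ and $K=\ell/8$. Since $\tau^{1/8}\le c\,\ell^{-2}$, we obtain
\[
R\le c\,\ell^{-2}(1+y(s)+y(\sigma))^{3/2}.
\]
The two bounds give the claim, because $\min\{1,r\}\le r^{2/3}$ for $r\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Treg}}

\step{Uniform estimate} Fix a Lebesgue point $t\in(0,T)$ of $y$. Put $s_0:=\max\{0,t-\tau_0\}$ and
\[
A(s):=\frac1{t-s}\int_s^ty\quad\text{for }s_0\le s<t .
\]
Divide \eqref{basic} by $t-s$ and apply Lemma~\ref{Lgain}. For good $s\in[s_0,t)$ we obtain
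\begin{equation}\label{Aineq}
A(s)-y(s)\le\rho(t-s)\,(1+y(s)+A(s)),\qquad\rho(\tau):=C_1(\ln(1/\tau))^{-4/3}.
\end{equation}
We decrease $\tau_0$ so that $\rho\le\frac12$ on $(0,\tau_0]$. Then $A(s_0)\le c$. Indeed, this follows from \eqref{weakb} if $s_0>0$, while \eqref{Aineq} gives $A(0)\le1+3y(0)$ if $s_0=0$.

Considering the cases $y(s)<A(s)$ and $y(s)\ge A(s)$, we deduce from \eqref{Aineq} that
\[
A'(s)=\frac{A(s)-y(s)}{t-s}\le\frac{\rho(t-s)}{t-s}\,(1+2A(s))\quad\text{for a.a. }s\in(s_0,t).
\]
Since $\int_0^{\tau_0}\rho(\tau)\,d\tau/\tau<\infty$, Gronwall's lemma yields $A\le c$ on $[s_0,t)$. Letting $s\to t$, we get $y(t)\le c$. Now \eqref{reg} follows from Lemma~\ref{Lmean}, \eqref{xi6} and the equations.

\step{Conclusion} By \eqref{reg} and \eqref{agmon},
\begin{equation}\label{holder}
\|\phi(t)-\phi(s)\|_\infty\le c\,|t-s|^{1/8}.
\end{equation}
As $W$ is compactly embedded in $C(\ov\Omega)$, the states $\phi$ with $u\in\U$ form a relatively compact subset of $C(\ov Q)$.

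Given $t\in[0,T]$, take good times $t_n\to t$ along which $\|\mu(t_n)\|_V\le c$. Then $\phi(t_n)\to\phi(t)$ uniformly and weakly in $W$, and $\xi(t_n)$ is bounded in $H$. By Fatou's lemma $|\phi(t)|<1$ a.e., whence $\xi(t_n)\rightharpoonup\beta(\phi(t))$ in $H$. So $t$ is good and $\mu(t_n)\rightharpoonup\mu(t)$ in $V$. Thus all times are good, the bounds hold at all times, and the same argument shows that $\mu$ is weakly continuous.

If $u_n\rightharpoonup u$, we pass to the limit in \eqref{eq1}--\eqref{eq2} in the same way, and uniqueness identifies the limit.\qed

\section{Separation and the contact set}\label{S5}

The results of this section rest on the following lemma. It says that $\mu$ must be at least logarithmically large near a contact point.

\begin{lemma}\label{Lpoint}
There is a constant $C_2$ such that, for all $u\in\U$, $(x,t)\in\ov Q$ and $\lambda\in(0,1]$,
\[
1-\phi(x,t)^2\le\lambda\quad\Longrightarrow\quad(J_\lambda|\mu(t)|)(x)\ge\tfrac14\ln(1/\lambda)-C_2 .
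\]
\end{lemma}

\begin{proof}
Let $a:=1-\phi(t)^2\ge0$. By \eqref{reg}, $a\in W$ and $\|\Delta a\|\le c$. We use \eqref{eq2}, the last relation in \eqref{elem}, and $\ln r\le r$ with $r=\lambda^{-1/4}a$. Almost everywhere in $\Omega$,
\[
\Delta a\le-2\phi\Delta\phi=2\phi(\mu-\xi+\theta\phi)\le2|\mu|+2\theta+2\ln a\le2|\mu|+2\theta+\tfrac12\ln\lambda+2\lambda^{-1/4}a .
\]
Apply $J_\lambda$ and evaluate at $x$, recalling that $\lambda J_\lambda\Delta a=J_\lambda a-a$. Since $a(x)\le\lambda$, the left-hand side is at least $-1$. On the right-hand side, \eqref{J2} gives
\[
(J_\lambda a)(x)\le\lambda+\lambda\|J_\lambda\Delta a\|_\infty\le c\lambda^{1/4}.
\]
Hence $-1\le2(J_\lambda|\mu(t)|)(x)+\frac12\ln\lambda+c$.
\end{proof}

\subsection{Proof of Theorem~\ref{Tsep}}

By \eqref{J3} and \eqref{reg}, we have $\|J_\lambda|\mu(t)|\|_\infty\le c(1+\ln(1/\lambda))^{1/2}$ for all $t$ and all $u\in\U$. Fix $\lambda$ so small that this bound is less than $\frac14\ln(1/\lambda)-C_2$. Lemma~\ref{Lpoint} then gives $1-\phi^2>\lambda$ on $\ov Q$.\qed

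\subsection{Proof of Theorem~\ref{Tcontact}}

We use the following criterion. A compact set $F\subset\ov\Omega$ has zero capacity if there are $\eta_n\in W$ such that
\begin{equation}\label{crit}
\eta_n\ge0,\qquad\eta_n\ge1\ \text{on }F,\qquad\sup_n\|\eta_n\|_V<\infty,\qquad\|\eta_n\|\to0 .
\end{equation}
Indeed, by Mazur's lemma some convex combinations $\tilde\eta_n$ tend to $0$ in $V$, and we can take $\zeta_n:=\min\{1,2\tilde\eta_n\}$. By Lemma~\ref{Lpoint}, the functions $8J_{1/n}|\mu(t)|/\ln n$ satisfy \eqref{crit} with $F=S(t)$ for large $n$. This proves the first assertion.

From now on $u\in W^{1,1}(0,T;V^*)$, and constants may depend on $u$. We extend $u$ by its value $u(T)\in H$ to an interval $[0,T']$, with $T'>T$ so close to $T$ that $\max|m_u|<1$ still holds. The previous results then apply on $[0,T']$.

\step{A monotone quantity} We claim that there is a nondecreasing function $\Lambda:[0,T']\to\R$ such that, for all $s<t$,
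\begin{equation}\label{mono}
\frac1{t-s}\int_s^t\|\nabla(\mu(\sigma)-\mu(s))\|^2\,d\sigma+\frac{\|\nabla(\phi(t)-\phi(s))\|^2}{2(t-s)}\le\Lambda(t)-\Lambda(s).
\end{equation}
Put $G(t):=\int_0^t(1+\|\dt g\|_*)$. Since $\mu$ is bounded in $V$, there is $C_3$ such that
\[
2\int_s^t(g(s)-g(\sigma),\mu(s))\,d\sigma+c\,(t-s)\int_s^t(1+y)\le C_3\int_s^t(G(\sigma)-G(s))\,d\sigma,
\]
where $c$ is the constant in \eqref{basic}. Define
\[
\Lambda:=C_3G-y+2(g,\mu),\qquad B(s):=\frac1{t-s}\int_s^t\Lambda .
\]
Then \eqref{basic}, which is now valid for every $s$, bounds the left-hand side of \eqref{mono} by $B(s)-\Lambda(s)$. In particular $B\ge\Lambda$, so that $B'(s)=(B(s)-\Lambda(s))/(t-s)\ge0$ a.e. Moreover, $\Lambda$ is bounded and upper semicontinuous, because $\mu$ is weakly continuous in $V$ and $g$ is continuous in $V^*$. Therefore
\[
\Lambda(s)\le B(s)\le\limsup_{s'\nearrow t}B(s')\le\Lambda(t),
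\]
which proves the claim.

Taking $t=s+\tau$ in \eqref{mono} and integrating in $s$, we obtain
\[
\int_0^{T'-\tau}\|\nabla(\phi(s+\tau)-\phi(s))\|^2\,ds\le2\tau^2(\Lambda(T')-\Lambda(0)).
\]
Hence $\dt\phi\in L^2(0,T';V)$.

\step{The contact times} Let $\nu$ be a finite Borel measure on $\R$, and let $F_k$ be the set of points $s$ where $\limsup_{\tau\searrow0}\tau^{-1/4}\nu([s-\tau,s+\tau])>k$. Vitali's covering lemma gives
\[
\mathcal H^{1/4}(F_k)\le c\,k^{-1}\nu(U)\quad\text{for every open }U\supset F_k .
\]
Thus the upper limit is finite outside an $\mathcal H^{1/4}$-null set. Also, each $F_k$ is Lebesgue-null, so the upper limit is zero outside an $\mathcal H^{1/4}$-null set if $\nu$ is absolutely continuous. Consequently, for $\mathcal H^{1/4}$-almost every $s\in[0,T]$,
\begin{equation}\label{dens}
\Lambda(s+\tau)-\Lambda(s)=O(\tau^{1/4}),\qquad\int_s^{s+\tau}\|\nabla\dt\phi\|^2=o(\tau^{1/4})\qquad\text{as }\tau\searrow0 .
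\end{equation}
We show that such an $s$ does not belong to $S_T$.

For large $j$, let $\mu_j$, $w_j$ and $g_j$ be the averages of $\mu$, $\dt\phi$ and $g$ over $(s,s+16^{-j})$. Then $\mu_j\in W$ and $-\Delta\mu_j=g_j-w_j$, while $\|g_j\|$ and $|\ov{\mu_j}|$ are bounded. By \eqref{mono} and \eqref{dens},
\begin{equation}\label{muj}
\|\nabla(\mu_j-\mu(s))\|=O(2^{-j/2}),\qquad\|\nabla w_j\|=o(2^{3j/2}).
\end{equation}
Let $d_j$ be $\mu_{j+1}-\mu_j$ minus its mean value. Then
\[
\|\Delta d_j\|^2=(-\Delta d_j,g_{j+1}-g_j)-(\nabla d_j,\nabla(w_{j+1}-w_j))\le c\|\Delta d_j\|+o(2^j),
\]
so $\|\Delta d_j\|=o(2^{j/2})$. By \eqref{agmon},
\[
\|d_j\|_\infty^2\le c\|\nabla d_j\|\,\|\Delta d_j\|=o(1),
\]
and summation gives $\|\mu_j\|_\infty=o(j)$.

Let $e_j$ be $\mu(s)-\mu_j$ minus its mean value, and take $\lambda=4^{-j}$. By \eqref{J2} and \eqref{muj},
\[
\|J_\lambda|\mu(s)|\|_\infty\le\|\mu_j\|_\infty+c+c\,2^{j/2}\|e_j\|_V=o(j)=o(\ln(1/\lambda)).
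\]
For large $j$, Lemma~\ref{Lpoint} yields $1-\phi(s)^2>\lambda$ on $\ov\Omega$. Hence $\mathcal H^{1/4}(S_T)=0$.

\step{The contact points} Suppose that $s+2\tau\le T'$. We compare both $\mu(s)$ and $\mu(s+\tau)$ with $\mu(\sigma)$, and average over $\sigma\in(s+\tau,s+2\tau)$. By \eqref{mono},
\[
\|\nabla(\mu(s+\tau)-\mu(s))\|^2\le6\,(\Lambda(s+2\tau)-\Lambda(s)).
\]
Put $v:=\mu-\ov\mu$ and $t_i^j:=i2^{-j}T$, and let $v_i^j:=v(t_{i+1}^j)-v(t_i^j)$ for $0\le i<2^j$. Summing the last inequality, we find that
\begin{equation}\label{qv}
\sum_{i=0}^{2^j-1}\|v_i^j\|_V^2\le c\quad\text{for every }j\ge0 .
\end{equation}
For the finitely many $j$ with $2^{-j}T>T'-T$, this follows directly from \eqref{reg}.

We now chain over dyadic times, as in the Rademacher--Menshov inequality. With $P_n:=I-J_{1/n}$, define
\[
\Phi_n:=|P_nv(0)|+\sum_{j=0}^n\Bigl(\sum_{i=0}^{2^j-1}|P_nv_i^j|^2\Bigr)^{1/2}.
\]
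The gradient of each square root is bounded pointwise by $(\sum_i|\nabla P_nv_i^j|^2)^{1/2}$. Hence \eqref{qv} and \eqref{J1} give
\begin{equation}\label{Phin}
\|\Phi_n\|_V\le c\,n,\qquad\|\Phi_n\|\le c\,n^{1/2}.
\end{equation}
By binary expansion, every $t_i^n$ is reached from $0$ by at most one step of each length $2^{-j}T$, $0\le j\le n$. So $|P_nv(t_i^n)|\le\Phi_n$, and \eqref{J2} yields
\[
|\mu(t_i^n)|\le\Phi_n+c\,n^{1/4}\quad\text{a.e. in }\Omega,\quad\text{for }0\le i\le2^n .
\]

Let $\lambda_n:=2^{-n/9}$. By \eqref{holder}, if $n$ is large, then for every $x\in S_\Omega$ there is an $i$ with $1-\phi(x,t_i^n)^2\le c\,2^{-n/8}\le\lambda_n$. Lemma~\ref{Lpoint} now shows that, for large $n$,
\[
J_{\lambda_n}\Phi_n\ge\frac{n\ln2}{36}-C_2-c\,n^{1/4}\ge\frac n{60}\quad\text{on }S_\Omega .
\]
By \eqref{Phin}, the functions $\eta_n:=60\,n^{-1}J_{\lambda_n}\Phi_n$ satisfy \eqref{crit} with $F=S_\Omega$.\qed

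\section{The control problem}\label{S6}

\subsection{Linear problems with a bounded coefficient}

Let $\mathcal W:=H^1(0,T;W^*)\cap L^2(0,T;W)$, which is embedded in $C([0,T];H)$. Let $b\in L^\infty(Q)$, $k,r,\gamma_1,\gamma_3\in L^2(Q)$ and $\gamma_2\in H$ be arbitrary. We seek $z,p\in\mathcal W$ with $z(0)=0$ and $p(T)=\gamma_2$ such that, for all $v\in W$ and a.e.\ in $(0,T)$,
\begin{align}
&\langle\dt z,v\rangle+(z,v)-(\eta,\Delta v)=(k,v),&&\eta:=-\Delta z+bz+r,\label{lin}\\
&-\langle\dt p,v\rangle+(p,v)-(q,\Delta v)+(bq,v)=(\gamma_1,v),&&q:=-\Delta p-\gamma_3 .\label{linadj}
\end{align}
The form $(z,v)+(\Delta z,\Delta v)-(bz,\Delta v)$ and its transpose are bounded on $W$ and coercive up to a multiple of $\|\cdot\|^2$. By Lions's theorem \cite[Ch.~3]{LM}, both problems have a unique solution, and
\begin{equation}\label{linest}
\|z\|_{C([0,T];H)\cap L^2(0,T;W)}+\|\eta\|_{L^2(Q)}\le C\bigl(\|k\|_{L^2(Q)}+\|r\|_{L^2(Q)}\bigr),
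\end{equation}
where $C$ depends only on $\Omega$, $T$ and a bound for $\|b\|_{L^\infty(Q)}$. Testing \eqref{lin} by $p$ and \eqref{linadj} by $z$, and subtracting, we obtain
\begin{equation}\label{dual}
\int_Q\gamma_1z+\int_\Omega\gamma_2z(T)+\int_Q\gamma_3\eta=\int_Qkp-\int_Qqr .
\end{equation}

For $d=3$ we need an estimate that does not involve $\|b\|_{L^\infty(Q)}$.

\begin{lemma}\label{Ladj}
Let $\gamma_3=0$ and $\gamma_2\in V$. Let $\omega\in C^\infty(\ov Q)$ satisfy $\int_\Omega\omega(t)=1$ for all $t$. Assume that $b\ge-\theta$ in $Q$ and $b\le L$ on the support of $\omega$. Then
\[
\|p\|_{L^\infty(0,T;V)}+\|q\|_{L^2(0,T;V)}+\|(b+\theta)^{1/2}q\|_{L^2(Q)}\le C\bigl(\|\gamma_1\|_{L^2(Q)}+\|\gamma_2\|_V\bigr),
\]
where $C$ depends only on $\Omega,T,\theta,L,\omega$.
\end{lemma}

\begin{proof}
In the Faedo--Galerkin scheme based on the Neumann eigenfunctions, we may test \eqref{linadj} by $q=-\Delta p$. This gives
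\[
-\frac12\frac d{dt}\|\nabla p\|^2+\|\nabla p\|^2+\|\nabla q\|^2+\int_\Omega(b+\theta)q^2=\theta\|q\|^2+(\gamma_1,q).
\]
Since $\|q\|^2\le\|\nabla p\|\,\|\nabla q\|$, Gronwall's lemma, applied backward in time, bounds all the required quantities except $\ov p$. These bounds persist in the limit.

Consequently $p\in H^1(0,T;V^*)$, and \eqref{linadj} holds for all $v\in V$ with $(\nabla q,\nabla v)$ in place of $-(q,\Delta v)$. Choose $v=\omega(t)$. As $\dt\omega$ has zero mean value,
\[
-\frac d{dt}(p,\omega)+(p,\omega)=(\gamma_1,\omega)-(p-\ov p,\dt\omega)-(\nabla q,\nabla\omega)-(bq,\omega).
\]
The right-hand side is already bounded in $L^2(0,T)$, because $|b|\le\max\{L,\theta\}$ on the support of $\omega$. Hence $(p,\omega)$ is bounded, and so is $\ov p=(p,\omega)-(p-\ov p,\omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Topt2}}

If $d\le2$, then $S^*=\emptyset$ by Theorem~\ref{Tsep}. Once separation is known, the argument follows the scheme of \cite[Sect.~6]{CGRS}. The coefficient $b^*:=f''(\phi^*)$ is bounded, so \eqref{linadj} with $b=b^*$ and the data \eqref{gammas} has a unique solution.

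For $u\in\U$ with state $(\phi,\mu)$, put
\[
k:=u-u^*,\qquad b_u:=\int_0^1f''(\phi^*+s(\phi-\phi^*))\,ds .
\]
As $\|k\|_{L^2(Q)}\to0$, Theorem~\ref{Treg} gives $\phi\to\phi^*$ uniformly, whence $b_u\to b^*$ uniformly. The pair $(\phi-\phi^*,\mu-\mu^*)$ solves \eqref{lin} with $b=b_u$ and $r=0$. Thus $\|\phi-\phi^*\|_{L^2(Q)}=O(\|k\|_{L^2(Q)})$ by \eqref{linest}.

The same pair also solves \eqref{lin} with $b=b^*$ and $r=(b_u-b^*)(\phi-\phi^*)$, and this $r$ is $o(\|k\|_{L^2(Q)})$ in $L^2(Q)$. By \eqref{linest}, the pair differs by $o(\|k\|_{L^2(Q)})$ from the solution $(z,\eta)$ of \eqref{lin} with $b=b^*$ and $r=0$. This is the asserted differentiability.

If $u^*$ is locally optimal and $u\in\Uad$, differentiating $\J(u^*+hk)$ at $h=0$ gives
\[
\int_Q\gamma_1z+\int_\Omega\gamma_2z(T)+\int_Q\gamma_3\eta+\alpha_4\int_Qu^*k\ge0 .
\]
By \eqref{dual}, this is \eqref{VI}.\qed

\subsection{Proof of Theorem~\ref{Topt3}}

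We first construct an adjoint state for each admissible direction, and then one that serves all directions at once.

\step{A weight} For every $t$, the continuous function $\phi^*(t)$ takes the value $m_{u^*}(t)\in[-m,m]$ at some point of $\Omega$. Hence $|\phi^*|\le\frac{1+m}2$ in a cylinder around that point. By compactness and a partition of unity in time, there is $\omega$ as in Lemma~\ref{Ladj} such that $|\phi^*|\le\frac{1+m}2$ on its support. We set $L:=\beta'(\frac{3+m}4)$.

\step{One direction} Fix $u\in\Uad$ and put $k:=u-u^*$. For $h\in(0,1]$, let $(\phi^h,\mu^h)$ be the state of $u^*+hk$, and define
\[
z_h:=\frac{\phi^h-\phi^*}h,\qquad\eta_h:=\frac{\mu^h-\mu^*}h,\qquad B_h:=\int_0^1\beta'(\phi^*+s(\phi^h-\phi^*))\,ds .
\]
The function $B_h$ is positive and finite a.e., and
\[
B_hz_h=\frac{\beta(\phi^h)-\beta(\phi^*)}h\in L^2(Q).
\]
By dominated convergence we can choose $n_h\ge1/h$ such that $r_h:=(B_h-n_h)_+z_h$ satisfies $\|r_h\|_{L^2(Q)}\le h$. Then $(z_h,\eta_h)$ solves \eqref{lin} with $r=r_h$ and the bounded coefficient
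\[
b_h:=\min\{B_h,n_h\}-\theta .
\]

Let $(p_h,q_h)$ solve \eqref{linadj} with $b=b_h$, $\gamma_3=0$, and the data
\[
\gamma_1^h:=\alpha_1\Bigl(\frac{\phi^h+\phi^*}2-\phi_Q\Bigr),\qquad\gamma_2^h:=\alpha_2\Bigl(\frac{\phi^h(T)+\phi^*(T)}2-\phi_\Omega\Bigr).
\]
By Theorem~\ref{Treg}, these data are bounded in $L^2(Q)$ and $V$, independently of $h$ and $u$. The same theorem gives $\phi^h\to\phi^*$ uniformly as $h\to0$. So $b_h\le L$ on the support of $\omega$ for small $h$, and Lemma~\ref{Ladj} yields
\begin{equation}\label{K2}
\|p_h\|_{L^\infty(0,T;V)}+\|q_h\|_{L^2(0,T;V)}+\|(b_h+\theta)^{1/2}q_h\|_{L^2(Q)}\le K_2,
\end{equation}
where $K_2$ \emph{does not depend on $u$}. Local optimality and \eqref{dual} give, for small $h$,
\begin{align}
0\le\frac{\J(u^*+hk)-\J(u^*)}h&=\int_Q\gamma_1^hz_h+\int_\Omega\gamma_2^hz_h(T)+\alpha_4\int_Q\Bigl(u^*+\frac h2k\Bigr)k\nonumber\\
&=\int_Q\Bigl(p_h+\alpha_4u^*+\frac{\alpha_4h}2k\Bigr)k-\int_Qq_hr_h .\label{quot}
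\end{align}

Along a sequence $h\to0$, we have $p_h\to p$ weakly star in $L^\infty(0,T;V)$ and weakly in $L^2(0,T;W)$, and $q_h\rightharpoonup q=-\Delta p$ in $L^2(0,T;V)$. On compact subsets of $\ov Q\setminus S^*$, $b_h$ converges uniformly to $f''(\phi^*)$. Since $S^*$ has measure zero, \eqref{K2} and lower semicontinuity give
\begin{equation}\label{K2lim}
\|p\|_{L^\infty(0,T;V)}+\|q\|_{L^2(0,T;V)}+\|\beta'(\phi^*)^{1/2}q\|_{L^2(Q)}\le K_2 .
\end{equation}
The pair $(p_h,q_h)$ satisfies \eqref{weakadj} with $b_h,\gamma_1^h,\gamma_2^h$ in place of $f''(\phi^*),\gamma_1,\gamma_2$. For $\psi\in\Z_0$ we can pass to the limit in every term, so \eqref{weakadj} holds on $\Z_0$. Finally, \eqref{quot} yields
\begin{equation}\label{onedir}
\Psi(p,u):=\int_Q(p+\alpha_4u^*)(u-u^*)\ge0 .
\end{equation}

\step{All directions} Let $\mathcal P$ be the set of all $p$ that, with $q=-\Delta p$, satisfy \eqref{regpq}, \eqref{K2lim}, and \eqref{weakadj} for all $\psi\in\Z_0$. This set is nonempty, convex, and weakly compact in $L^2(Q)$. The function $\Psi$ is affine in each variable and weakly continuous in $p$.

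Fan's minimax theorem \cite{Fan} allows one to exchange $\max$ and $\inf$ for a function that is concave and upper semicontinuous in one variable, ranging over a compact convex set, and convex in the other. Together with \eqref{onedir}, it gives
\[
\max_{p\in\mathcal P}\ \inf_{u\in\Uad}\Psi(p,u)=\inf_{u\in\Uad}\ \max_{p\in\mathcal P}\Psi(p,u)\ge0 .
\]
A maximizer $p$ on the left satisfies \eqref{VI}. This proves the first assertion.

\step{Removing the contact set} Assume that $u^*\in W^{1,1}(0,T;V^*)$. By \eqref{regpq}, both sides of \eqref{weakadj} are continuous in $\psi$ for the norm
\[
\|\psi\|_{H^1(Q)}+\|\beta'(\phi^*)^{1/2}\psi\|_{L^2(Q)} .
\]
It therefore suffices to show that $\Z_0$ is dense in $\Z$ for this norm. By truncation, we need only approximate a bounded $\psi\in\Z$.

Theorem~\ref{Tcontact} provides time-independent functions $\zeta_n$ with $0\le\zeta_n\le1$, equal to $1$ near $S^*_\Omega$, such that $\zeta_n\to0$ in $V$ and, along a subsequence, a.e.\ in $\Omega$. Then $(1-\zeta_n)\psi\in\Z_0$. We have $\psi\nabla\zeta_n\to0$ in $L^2(Q)$ because $\psi$ is bounded. All the other terms in the norm of $\zeta_n\psi$ tend to zero by dominated convergence. Hence $(1-\zeta_n)\psi\to\psi$, and \eqref{weakadj} holds on $\Z$.\qed

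\end{document}
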